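\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Kak}{\mathsf K}
\newcommand{\hh}{{\mathsf H}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\newcommand{\net}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{Transmit Correlation Diversity: Two-Sided Product Superposition and the Two-User DoF Region}
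\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-user MIMO broadcast channel with overlapping transmit correlation eigenspaces and only statistical channel knowledge at the transmitter. For block fading without channel state information at the receivers (CSIR), Zhang, Ngo, Yang, and Nosratinia found an achievable degrees of freedom (DoF) region. We enlarge it by a two-sided form of product superposition. We prove that the new region is optimal for a class of channels that includes every channel in which each user has at least as many antennas as its correlation rank. For arbitrary numbers of antennas and generic fading, we deduce its optimality from a discretized Kakeya estimate. This dependence is intrinsic: the region is optimal for all channels if and only if the estimate holds in all dimensions. The estimate follows from the local smoothing conjecture, a proof of which has recently been reported. With CSIR and fast fading, we determine the DoF region of every configuration without any such hypothesis.
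\end{abstract}

\section{Introduction}

If the users of a broadcast channel have different transmit correlation eigenspaces, a transmitter that knows only the correlation matrices can serve them together and save on training. Nam {\em et al.}~\cite{Nam} analyzed this gain for non-overlapping eigenspaces. Overlapping eigenspaces were considered in~\cite{ZFN,NYG17}, and most completely by Zhang {\em et al.}~\cite{ZNYN}, who combined rate splitting with the product superposition of Li and Nosratinia~\cite{LN}. For two users with CSIR, they gave an achievable DoF region and a cut-set bound, and showed that these meet in two families of configurations. Without CSIR they gave an achievable region~\cite[Thm.~3]{ZNYN}, with no converse beyond the single-user bounds.

Converses without CSIR are mostly confined to a single user. Zheng and Tse~\cite{ZT} treated Rayleigh fading, Ngo {\em et al.}~\cite{NYG20} generic fading, and Xiong {\em et al.}~\cite{Xiong} spatially sparse channels. For the uncorrelated broadcast channel, time sharing is optimal~\cite{FN}. With CSIR, the main tool is the aligned image sets argument of Davoodi and Jafar~\cite{DJ16,DJ19}. It relies on the channel changing at every use, and some of its conclusions fail under block fading~\cite{DJ17}. We know of no earlier determination of the DoF region without CSIR for partially overlapping eigenspaces.

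This paper makes the following contributions.
\begin{enumerate}
\item With CSIR and fast fading, we find the DoF region for all antenna numbers and correlation ranks (Theorem~\ref{thm:csir}).
\item Without CSIR, we achieve a region $\Dc^*$ that improves on~\cite[Thm.~3]{ZNYN} (Theorem~\ref{thm:ach}). Each user's data is multiplied into the other user's pilots.
\item We prove that $\Dc^*$ is the DoF region for {\em matched} users, and for nested eigenspaces when the user with the larger eigenspace has enough antennas (Theorem~\ref{thm:matched}). Matched users include all those with at least as many antennas as their correlation ranks.
\item We prove that $\Dc^*$ is the DoF region of {\em every} two-user channel in the model if and only if a Kakeya estimate for complex lines holds in every dimension (Theorem~\ref{thm:kakeya}).
\end{enumerate}
The first three results are unconditional. We do not prove the Kakeya estimate in the fourth. Section~\ref{sec:kakeya} describes its status, including a recent report that would make the result unconditional.

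Several ideas are borrowed. Viewing the signal as a subspace is due to~\cite{ZT}, and the shape of $\Dc^*$ is suggested by the deterministic broadcast channel~\cite{Marton,EGK}. Lemma~\ref{lem:count} is a Euclidean analogue of Birkhoff's count of subgroups~\cite{Birkhoff}. Lemma~\ref{lem:share} is an entropy analogue of the Kruskal--Katona theorem for vector spaces~\cite{CP}, in the spirit of~\cite{CY}. Entropy formulations of Kakeya problems appear in~\cite{GR}.

{\em Notation:} Logarithms are in base $2$, and $L=\log\rho$. The norm $\|\cdot\|$ is Euclidean or spectral, and $\sigma_{\min}$ is the smallest singular value. We write $\GG^n=(\mathbb Z+i\mathbb Z)^n$, and $[y]$ is $y$ rounded to this lattice. Constants $c,C>0$ and the terms $O(\cdot),o(\cdot)$ are uniform over input distributions. The relation $x\dle y$ means $x\le y+O(\log L)$.

\section{System Model}

A transmitter with $M$ antennas sends independent messages to two users with $N_1$ and $N_2$ antennas. In a block of $T$ channel uses, User~$k$ receives
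\begin{equation}
Y_k=\bH_kX+W_k,\qquad X\in\CC^{M\times T}.
\end{equation}
The noise has i.i.d.\ $\CN(0,1)$ entries, and $\bH_k$ is redrawn independently in each block. Codewords have average power at most $\rho$ per channel use. The capacity region depends only on the marginal laws of $\bH_1$ and $\bH_2$, so we may couple them freely.

\subsubsection{Channel Correlation}
The rows of $\bH_k$ lie in the eigenspace $\Vc_k\subset\CC^{1\times M}$ of the correlation matrix, of dimension $r_k\ge1$. Let $\Vc_0=\Vc_1\cap\Vc_2$ have dimension $r_0$. For a subspace $\mathcal W$, let the rows of $Q_{\mathcal W}$ be an orthonormal basis of it. Then $\bH_k=G_kQ_{\Vc_k}$, where the nonzero eigenvalues are absorbed in $G_k$. As in~\cite{ZNYN}, $G_k$ is {\em generic}: it has finite second moment and finite differential entropy. Equivalently, its law has finite divergence from the i.i.d.\ $\CN(0,1)$ law. Put
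\begin{equation}
N_k^*=\min(N_k,r_k),\qquad a_k=r_k-r_0,\qquad m_k=(N_k^*-a_k)^+ .
\end{equation}
Almost surely, the row space $\Hc_k$ of $\bH_k$ has dimension $N_k^*$, and $\Lc_k=\Hc_k\cap\Vc_0$ has dimension $m_k$. We label the users so that $m_1\le m_2$.

Extend a basis of $\Vc_0$ to bases of $\Vc_1$ and $\Vc_2$. The resulting $r_0+a_1+a_2$ rows are independent, so they form a matrix with a right inverse. Call a triple of nonnegative integers $s=(s_0,s_1,s_2)$ {\em feasible} if $s_0\le r_0$, $s_1\le a_1$, $s_2\le a_2$. Precoding with columns of the right inverse, the transmitter can send bounded matrices $X_0,X_1,X_2$ with $s_0,s_1,s_2$ rows so that
\begin{equation}\label{eq:precode}
Y_k=c\sqrt\rho\,\bar G_k\begin{bmatrix}X_0\\X_k\end{bmatrix}+W_k,
\end{equation}
where $\bar G_k$ has a density.

\subsubsection{Channel Information Availability}
The fading laws are known to all terminals, and the transmitter knows nothing more. With {\em CSIR}, User~$k$ knows $\bH_k$ and we take $T=1$. With {\em no free CSIR}, it knows only the law and we take $T\ge N_1^*+N_2^*$. This covers the range $T\ge2\max_k\max(r_k,N_k)$ assumed in~\cite{ZNYN}.

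\subsubsection{Achievable Rate and DoF}
A pair $(d_1,d_2)$ is achievable if it is the limit of $(R_1,R_2)/\log\rho$ for achievable rates as $\rho\to\infty$. We call a set the {\em DoF region} if all its points are achievable and it contains every subsequential limit of such ratios.

\section{Preliminaries and Useful Results}

\begin{lemma}[K\"orner--Marton bound~\cite{Marton,EGK}]\label{lem:km}
Let $\mu_1,\mu_2>0$ and $\nu=\min(\mu_1,\mu_2)$. Every achievable rate pair satisfies
\begin{equation}\label{eq:km}
T(\mu_1R_1+\mu_2R_2)\le\sup\big[\mu_1I(U;Y_1)+\nu I(X;Y_2|U)+(\mu_2-\nu)I(X;Y_2)\big].
\end{equation}
The supremum is over $(U,X)$ independent of the fading and noise, with $\EE\|X\|_F^2\le T\rho$. With CSIR, $Y_k$ is replaced by $(Y_k,\bH_k)$.
\end{lemma}
This is a weighted sum of the bounds $TR_1\le I(U;Y_1)$, $TR_2\le I(X;Y_2)$ and $T(R_1+R_2)\le I(U;Y_1)+I(X;Y_2|U)$.

We use three standard facts. A nonnegative integer variable with mean $O(L)$ has entropy $O(\log L)$. A lattice vector $e$ has entropy $O(1+\EE\log(1+\|e\|))$. Finally,
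\begin{equation}\label{eq:dv}
\EE_P\log f\le D(P\|P')+\log\EE_{P'}f\qquad(f>0).
\end{equation}
In particular, an event of $P$-probability at least $\alpha$ has $P'$-probability at least $2^{-(D(P\|P')+1)/\alpha}$.

\subsection{Gram Matrices}

For a $T\times T$ matrix $K\succeq I$, let $\lambda_i(K)$ be the logarithm of its $i$-th largest eigenvalue, rounded up, with $\lambda_i=0$ for $i>T$. The {\em profile} of $K$ is
\[
p(t)=\#\{i:\lambda_i(K)>t\},\qquad t\ge0 .
\]
It counts the signal dimensions above power level $t$. Integrals of profiles are over $[0,\infty)$ unless marked otherwise. We have $\int p=\log\det K+O(1)$ and $\int pp'=\sum_{i,j}\min(\lambda_i,\lambda'_j)$. If $K'-K\succeq0$ has rank at most $a$, Weyl's inequalities give $p\le p'\le p+a$. We write
\[
\phi(x)=x(T-x),\qquad K(\mathcal W)=I+X^\hh Q_{\mathcal W}^\hh Q_{\mathcal W}X .
\]

Let $d(K,K')$ be the least $\delta$ with $2^{-\delta}K\preceq K'\preceq2^\delta K$. This metric on positive definite matrices is invariant under congruence and inversion. Fix a maximal $5$-separated net, and let $\net K$ be a net point nearest to $K$.

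\begin{lemma}[Counting Gram matrices]\label{lem:count}
Let $I\preceq K\preceq K'$ be random, with profiles $p,p'$ and $\EE\log\|K'\|=O(L)$. Then
\begin{equation}\label{eq:count}
H(\net K\,|\,\net{K'})\dle\EE\!\int p(p'-p),\qquad
H(\net{K'}\,|\,\net K)\dle\EE\!\int(p'-p)(T-p').
\end{equation}
In particular $H(\net{K'})\dle\EE\int\phi(p')$. Also, $H(\net K\,|\,\hat K)\le C(1+\EE\,d(K,\hat K))$ for any random positive definite $\hat K$.
\end{lemma}
\begin{proof}
Write a net point as $P=V^\hh D^2V$, with $V$ unitary and $D=\diag(d_i)$ nonincreasing. Define
\[
\mathcal Z_P=\Big\{(I+\Delta)DV:\ |\Delta_{ij}|\le\tfrac1{2T}\min(1,d_i/d_j)\Big\}.
\]
Since $\|\Delta\|\le1/2$, each $Z\in\mathcal Z_P$ has $d(Z^\hh Z,P)\le2$. Hence these sets are disjoint. The volume of $\mathcal Z_P$ is $c\prod_{i,j}\min(d_i,d_j)^2$.

Condition on $p$ and $p'$, at a cost of $O(\log L)$, and fix $P'=\net{K'}$. For each possible $P=\net K$, the set $\mathcal Z_P$ has volume at least $c2^{\int p^2}$. Row $i$ of any $Z\in\mathcal Z_P$ has squared norm at most $C2^{\lambda_i}$, and $Z^\hh Z\preceq CP'$. In the eigenbasis of $P'$, therefore, $|Z_{ij}|^2\le C2^{\min(\lambda_i,\lambda_j')}$. This region has volume $C2^{\int pp'}$, so there are at most $C2^{\int p(p'-p)}$ possible values of $P$.

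For the second bound, apply the same count after the isometry $P\mapsto2^{\lambda_1'}P^{-1}$. It reverses the order and turns each profile $p(t)$ into $T-p(\lambda'_1-t)$ on $[0,\lambda_1']$. Taking $K=I$ gives the bound on $H(\net{K'})$.

Finally, by congruence take $\hat K=I$. For net points within distance $\delta$ of $I$, the sets $\mathcal Z_P$ have volume at least $c2^{-\delta T^2}$ and lie in a ball of volume $C2^{\delta T^2}$. So there are at most $C^{1+\delta}$ of them. Conditioning on $\lceil d(K,\hat K)\rceil$ finishes the proof.
\end{proof}

\begin{lemma}[Generic fading]\label{lem:gen}
Let $Y=GA+W$, where $G\in\CC^{N\times r}$ is generic, $W$ is standard Gaussian, and $G,A,W$ are independent. Put $K=I+A^\hh A$ and $\hat K=I+Y^\hh Y$.
\begin{enumerate}
\item[(a)] Given $A$, the law of $Y$ has divergence $O(1)$ from the law with i.i.d.\ $\CN(0,K)$ rows. Also $h(Y|A)\ge N\EE\log\det K-O(1)$.
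\item[(b)] $\EE\log^+(1/\sigma_{\min}(GV))=O(1)$, uniformly over fixed $V$ with orthonormal columns.
\item[(c)] $\EE\,d(\hat K,I+A^\hh PA)=O(1)$, where $P$ projects onto the row space of $G$. If $A$ has at most $N$ singular values above $1$, then $\EE\,d(\hat K,K)=O(1)$.
\item[(d)] If $B\succ0$ is random and $\EE\log(1+\tr YB^{-1}Y^\hh)=O(1)$, then $h(Y|B)\le N\EE\log\det B+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divergence bound in (a) is data processing. The entropy bound follows because the Gaussian density is at most $(\det\pi K)^{-N}$. For (b), apply~\eqref{eq:dv} with $f=\max(1,1/\sigma_{\min})$, which is integrable under the complex Gaussian law.

For (c), adding a matrix $F$ to $Z$ moves $I+Z^\hh Z$ by distance at most $\log(2+2\|F\|^2)$. Also $\sigma_{\min}(G)^2P\preceq G^\hh G\preceq\|G\|^2P$. With (b), this gives the first claim. For the second, write $A=VA'+A''$, where $V$ holds the leading $\min(N,r)$ left singular vectors and $\|A''\|\le1$. Treat $GA''+W$ as the added matrix and apply (b) to $GV$.

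For (d), bound the entropy by the cross-entropy with the density $c(\det B)^{-N}(1+\tr YB^{-1}Y^\hh)^{-NT-1}$.
\end{proof}

The next lemma replaces each noncoherent output by a Gram matrix.

\begin{lemma}\label{lem:out}
Let $p$ be the profile of $K(\Hc_k)$, and let $S_k=\net{K(\Hc_k)}$. For $(U,X)$ as in Lemma~\ref{lem:km},
\[
I(U;Y_k)\dle I(U;S_k),\qquad I(X;Y_k|U)\dle H(S_k|U),\qquad h(Y_k)\dle\EE\!\int[\phi(p)+N_kp].
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:gen}(c) and (d) give $h(Y_k|S_k)\le N_k\EE\int p+O(1)$. With Lemma~\ref{lem:count}, this proves the third claim. Let $p'$ be the profile of $K(\Vc_k)$. By Lemma~\ref{lem:gen}(a), Lemma~\ref{lem:count} and $p\le N_k$,
\[
h(Y_k|X,S_k)\ge h(Y_k|X)-H(S_k|X)\dge\EE\!\int[N_kp'-p(p'-p)]\ge N_k\EE\!\int p .
\]
Thus $I(U,X;Y_k|S_k)=I(X;Y_k|S_k)=O(\log L)$, which gives the first two claims.
\end{proof}

\subsection{The Kakeya Estimate}\label{sec:kakeya}

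\begin{definition}
The estimate $\Kak(n)$ states that for all $\eta,\epsilon>0$ there is a constant $C$ with the following property. Let $q\ge1$ and $\Omega,\Ec\subset\GG^n$, with $\|b\|\le q$ for all $b\in\Omega$. Suppose that for each $b\in\Omega$ there is $a(b)\in\CC^n$ such that
\[
\operatorname{area}\{g\in\CC:\ |g|\le1,\ [a(b)+gb]\in\Ec\}\ge\eta .
\]
Then $|\Omega|\le Cq^\epsilon|\Ec|$.
\end{definition}

The usual Kakeya estimate in $\mathbb R^d$ concerns $\delta$-tubes with $\delta$-separated directions. It states that if a set $F$ contains a fraction $\eta$ of each tube, then the volumes of the tubes sum to at most $C_{\eta,\epsilon}\delta^{-\epsilon}|F|$. It is a special case of the Kakeya maximal function conjecture~\cite[Sec.~1]{Zahl}.

\begin{lemma}\label{lem:real}
The usual Kakeya estimate in $\mathbb R^{2n+1}$ implies $\Kak(n)$. In turn, $\Kak(n)$ implies that a bounded subset of $\CC^n$ containing a unit disc in every complex direction has Minkowski dimension $2n$.
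\end{lemma}
\begin{proof}
By Fubini's theorem, for each $b\in\Omega$ there is $a'$ with $[a'+xb]\in\Ec$ for a set of $x\in[-1,1]$ of length at least $\eta/2$. The segments $x\mapsto(x,(a'+xb)/q)$ have $\delta$-separated directions, with $\delta=c/q$. A fraction $c\eta$ of each corresponding tube lies in the $C\delta$-neighborhood of $[-1,1]\times q^{-1}\Ec$. That set has volume at most $C\delta^{2n}|\Ec|$, and each tube has volume at least $c\delta^{2n}$. This proves the first claim. For the second, let $\Ec$ be the rounding of the set dilated by $q$, and let $\Omega$ consist of all lattice points of norm at most $q$.
\end{proof}

Wang and Zahl~\cite{WZ} proved the usual estimate in $\mathbb R^3$. In every dimension, the maximal conjecture follows from the local smoothing conjecture, by way of the Bochner--Riesz and restriction conjectures~\cite{Sogge,Tao,Bourgain}. Kulkarni~\cite[Sec.~1]{Kulkarni} reports that a recent OpenAI manuscript settles the Kakeya conjecture in all dimensions through local smoothing. If so, $\Kak(n)$ holds for every $n$. We have not examined that manuscript, and we therefore keep $\Kak(n)$ as an explicit hypothesis wherever it is used.

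\section{Two-User Broadcast Channel: DoF Analysis}

\subsection{CSIR}

\begin{theorem}\label{thm:csir}
With CSIR and $m_1\le m_2$, the DoF region is the set of nonnegative pairs satisfying
\begin{equation}\label{eq:csir}
d_1\le N_1^*,\qquad d_2\le N_2^*,\qquad \frac{d_1}{N_1^*}+\frac{d_2-a_2}{\max(N_1^*,m_2)}\le1 .
\end{equation}
\end{theorem}
\begin{proof}
The dominant corners are $(N_1^*,N_2^*-m_2)$ and $((N_1^*-m_2)^+,N_2^*)$. For the first, use~\eqref{eq:precode} with $s=(m_1,N_1^*-m_1,N_2^*-m_2)$ and give $X_0$ to User~1. For the second, use $s=(m_2,(N_1^*-m_2)^+,N_2^*-m_2)$ and give $X_0$ to User~2. Each user that has a message sees at most $N_k^*$ streams and decodes by zero forcing.

For the converse, the single-user bounds are standard, and they suffice if $m_2=0$. Otherwise apply Lemma~\ref{lem:km} with $\mu_1=\max(N_1^*,m_2)/N_1^*$ and $\mu_2=1$. We have
\begin{align*}
I(U;Y_1|\bH_1)&\le N_1^*L-H([\bH_1X]\,|\,\bH_1,U)+O(1),\\
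I(X;Y_2|\bH_2,U)&\le a_2L+H([Q_{\Lc_2}X]\,|\,\bH_2,U)+O(1).
\end{align*}
The second line holds because $\Lc_2$ has codimension $a_2$ in $\Hc_2$. Fix $\bH_2$. By Han's inequality, some $e=\min(N_1^*,m_2)$ coordinates $z$ of $[Q_{\Lc_2}X]$ carry at least a fraction $e/m_2=1/\mu_1$ of its entropy given $U$. It remains to show that $H(z|U)\dle H([\bH_1X]\,|\,\bH_1,U)$.

We use aligned image sets~\cite{DJ16}. Condition on $U$ and on $\ell=\lceil\log(2+\|X\|)\rceil$; the latter costs $O(\log L)$. Write $X$ as a function of $z$ and a random variable independent of $z$, and condition on that variable too. Then $X=f(z)$. If $G_1$ is Gaussian, then since $\Lc_2\subset\Vc_1$ and $e\le N_1$,
\[
\Pr\big([\bH_1f(z)]=[\bH_1f(z')]\big)\le C(1+\|z-z'\|)^{-2e}.
\]
The sum over the possible $z'\in\GG^e$, which have norm at most $C2^\ell$, is $O(\ell)$. By~\eqref{eq:dv}, for generic $G_1$ the expected logarithm of the number of $z'$ that collide with $z$ is at most $\log\ell+O(1)$. This bounds $H(z\,|\,[\bH_1X],\bH_1)$, and the claim follows.
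\end{proof}

For example, take $N_1=2$, $N_2=1$, $r_1=4$ and $r_2=r_0=2$. Then \cite[Thms.~1 and~2]{ZNYN} give time sharing as the inner bound and $d_1+d_2\le3$ as the outer bound. The true region has the additional corner $(1,1)$ and sum DoF $2$.

\subsection{No Free CSIR}

\subsubsection{Achievable Region}
For feasible $s$ with $T'=T-s_0-s_1-s_2\ge0$, define
\begin{equation}\label{eq:P1}
\Pc_1(s)=\frac1T\Big(\min(N_1,s_0+s_1)(T-s_0-s_1),\ \ \min(N_2,s_0+s_2)\,s_1+\min\big(s_2,(N_2-s_0)^+\big)T'\Big).
\end{equation}
Define $\Pc_2(s)$ by exchanging the roles of the users. Let $\Dc^*$ be the set of nonnegative pairs dominated by a convex combination of these points.

\begin{theorem}\label{thm:ach}
Without free CSIR, the region $\Dc^*$ is achievable.
\end{theorem}
\begin{proof}
By symmetry and time sharing it suffices to achieve $\Pc_1(s)$. Divide the block into groups of $s_0,s_2,s_1,T'$ channel uses. User~1's data are matrices $B_0,B_1,C_0,C_1$, and User~2's are $D_0,D_2,C_2$. A matrix with subscript $i$ has $s_i$ rows. The $B$'s, $D$'s and $C$'s have $s_2$, $s_1$ and $T'$ columns, respectively. All entries have modulus at most $1/(2T)$. The equations
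\[
\Phi_1=D_0+\Phi_2D_2,\qquad\Phi_2=B_0+\Phi_1B_1
\]
have a bounded solution, with $\Phi_1=(D_0+B_0D_2)(I-B_1D_2)^{-1}$. In~\eqref{eq:precode}, send
\[
X_0=[\,I\ \ \Phi_2\ \ \Phi_1\ \ C_0+\Phi_1C_1\,],\qquad X_1=[\,0\ \ B_1\ \ I\ \ C_1\,],\qquad X_2=[\,0\ \ I\ \ D_2\ \ C_2\,].
\]
With $J=C_0+\Phi_1C_1-\Phi_2C_2$, the signal factors in two ways:
\begin{equation}\label{eq:factor}
\begin{bmatrix}X_0\\X_1\end{bmatrix}=\begin{bmatrix}I&\Phi_1\\0&I\end{bmatrix}\begin{bmatrix}I&B_0&0&C_0\\0&B_1&I&C_1\end{bmatrix},\qquad
\begin{bmatrix}X_0\\X_2\end{bmatrix}=\begin{bmatrix}I&\Phi_2\\0&I\end{bmatrix}\begin{bmatrix}I&0&D_0&J\\0&I&D_2&C_2\end{bmatrix}.
\end{equation}
Each user absorbs the triangular factor into its channel. It then sees an identity pilot: User~1 in groups 1 and 3, and User~2 in groups 1 and 2.

Let only the following rows of data be nonzero: the first $\min(N_1,s_0+s_1)$ rows of User~1's stacked data, the first $\min(N_2,s_0+s_2)$ rows of $\big[\begin{smallmatrix}D_0\\D_2\end{smallmatrix}\big]$, and the first $\min(s_2,(N_2-s_0)^+)$ rows of $C_2$. In every channel use that User~$k$ decodes, the nonzero symbols, including those of $J$, occupy at most $N_k$ leading rows. The corresponding columns of the equivalent channel are the leading columns of $\bar G_k$ times a triangular matrix with bounded inverse. Their smallest singular value is thus bounded below by an almost surely positive variable that does not depend on the data or on $\rho$.

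Least squares therefore recovers the data with an error that is $O(\rho^{-1/2})$ in probability. Draw the symbols independently and uniformly from a grid of spacing $\rho^{-1/2}\log\rho$. By Fano's inequality, each symbol contributes $(1-o(1))L$ to the mutual information between User~$k$'s data and $Y_k$. Independent codebooks achieve these two mutual informations simultaneously. Counting symbols gives~\eqref{eq:P1}.
\end{proof}

\begin{remark}\label{rem:compare}
The pairs $\Dc_1$ and $\Dc_2$ of~\cite[Thm.~3]{ZNYN} are $\Pc_2(s_0,0,s_2)$ and $\Pc_1(s_0,s_1,0)$. For $s_1\ge s_2$, the pairs $\Dc_3$ and $\Dc_4$ there are dominated by $\Pc_1(s)$ and $\Pc_2(s)$. The hybrid pair $\Dc_5$ is smaller than $\Pc_1(s)$ by $\min(N_2,s_0)s_2/T$ in the second coordinate. Here we read the factor $\min(s_2,N_2)$ in $\Dc_5$ as $\min(s_2,(N_2-s_0)^+)$, since User~2 must also null $s_0$ interfering streams. The two readings agree when $N_2\ge s_0+s_2$.
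\end{remark}

\subsubsection{Matched Users and Nested Eigenspaces}
Call the users {\em matched} if the random subspaces $\Lc_1$ and $\Lc_2$ have the same law. This holds in each of the following cases:
\begin{itemize}
\item $N_1\ge r_1$ and $N_2\ge r_2$, with any generic fading, since $\Lc_k=\Vc_0$;
\item $N_1\le a_1$ and $N_2\le a_2$, with any generic fading, since $\Lc_k=\{0\}$;
\item $m_1=m_2$ and each $G_k$ has i.i.d.\ circular Gaussian entries, since $\Lc_k$ is then uniformly distributed. This includes $N_1=N_2$, $r_1=r_2$, with any number of antennas.
\end{itemize}

\begin{theorem}\label{thm:matched}
Without free CSIR, $\Dc^*$ is the DoF region if (i) the users are matched, or (ii) $\Vc_1\subset\Vc_2$ and $N_2\ge r_2$.
\end{theorem}
\begin{proof}
Fix $\mu_1,\mu_2>0$, and let $\sigma=\max_{d\in\Dc^*}(\mu_1d_1+\mu_2d_2)$. Suppose that $s=(u,v-u,w-u)$ is feasible, $v\le N_1^*$ and $w\le N_2^*$. Then $T'=T-v-w+u\ge0$ and
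\[
T\Pc_1(s)=(\phi(v),\ \phi(w)-uT'),\qquad T\Pc_2(s)=(\phi(v)-uT',\ \phi(w)).
\]
Consequently
\begin{equation}\label{eq:level}
\mu_1\phi(v)+\mu_2\phi(w)-\nu u(T-v-w+u)\le T\sigma .
\end{equation}

In case (i), couple the channels so that $\Lc_1=\Lc_2=\Lc$. Let $u,v,w$ be the profiles of $K(\Lc),K(\Hc_1),K(\Hc_2)$. By Lemmas~\ref{lem:count} and~\ref{lem:out}, $I(U;Y_1)\dle\EE\int\phi(v)$ and $I(X;Y_2)\dle\EE\int\phi(w)$. Moreover,
\begin{align*}
I(U;Y_1)+I(X;Y_2|U)&\dle I(U;S_1)+H(S_2|U)\le H(S_1)+H(S_2|S_1)\\
&\le H(S_1)+H(\net{K(\Lc)}\,|\,S_1)+H(S_2\,|\,\net{K(\Lc)})\\
&\dle\EE\!\int[\phi(v)+u(v-u)+(w-u)(T-w)].
\end{align*}
The last integrand equals $\phi(v)+\phi(w)-u(T-v-w+u)$. Hence the right side of~\eqref{eq:km} is at most the expected integral of the left side of~\eqref{eq:level}, plus $O(\log L)$.

Since $\Lc$ has dimension at most $r_0$ and codimension at most $a_k$ in $\Hc_k$, inequality~\eqref{eq:level} applies at every level $t$. All profiles vanish for $t\ge1+\log(1+\|X\|^2)$, and this threshold has mean at most $L+O(1)$. Therefore $\mu_1R_1+\mu_2R_2\dle\sigma L$. Case (ii) is proved in Appendix~\ref{app:converse}.
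\end{proof}

\begin{corollary}\label{cor:pentagon}
If $N_k\ge r_k$ and $T\ge2r_k$ for $k=1,2$, the DoF region without free CSIR is the set of nonnegative pairs with
\begin{equation}
d_k\le r_k\Big(1-\frac{r_k}T\Big),\qquad d_1+d_2\le r_1+r_2-r_0-\frac{r_0^2+r_1(r_1-r_0)+r_2(r_2-r_0)}T .
\end{equation}
If neither eigenspace contains the other and $r_0>0$, the sum DoF is strictly larger than that achieved in~\cite[Thm.~3]{ZNYN}.
\end{corollary}
\begin{proof}
Both $T\Pc_1(s)$ and $T\Pc_2(s)$ have coordinate sum $\phi(s_0)+\sum_ks_k(T-s_0-s_k)$, and their $k$-th coordinates are at most $\phi(s_0+s_k)\le\phi(r_k)$. The sum increases strictly with each $s_i$ over feasible triples. Thus $\Dc^*$ is the polygon with dominant corners $\Pc_k(r_0,a_1,a_2)$. The last claim follows from this strict increase and Remark~\ref{rem:compare}.
\end{proof}

For $T=24$, $N_k=r_k=12$ and $r_0=6$, one of the examples in~\cite{ZNYN}, the sum DoF is $10.5$. The region of~\cite{ZNYN} reaches $9.375$.

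\subsubsection{Arbitrary Configurations}

\begin{theorem}\label{thm:kakeya}
Consider the channel without free CSIR, with $m_1\le m_2$.
\begin{enumerate}
\item[(a)] If $\Kak(N_1T)$ holds, then $\Dc^*$ is the DoF region, for any eigenspaces and any generic fading.
\item[(b)] If $\Kak(n)$ fails for some $n$, then for some $T$ the Rayleigh channel with $M=r_1=2$ and $N_1=N_2=r_2=r_0=1$ has achievable rates with $\limsup_{\rho\to\infty}(R_1+R_2)/\log\rho>1$. For this channel, $\Dc^*$ is the triangle $d_1+d_2\le1-1/T$.
\end{enumerate}
Hence $\Dc^*$ is the DoF region of every channel in the model if and only if $\Kak(n)$ holds for all $n$.
\end{theorem}
\begin{proof}
See Appendices~\ref{app:converse} and~\ref{app:necessity}.
\end{proof}

\begin{remark}
The channel in (b) shows where the Kakeya problem enters. User~2 observes a vector $b$ sent on the common antenna. User~1 observes $a+gb$, where $a$ is sent on the private antenna and $g$ is random. The transmitter may choose $a$ as a function of $b$. If lines with many slopes could be packed into a small set, such a choice would shrink the interference at User~1 without any knowledge of $g$.
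\end{remark}

\section{Discussion and Conclusion}

Without CSIR, both users can carry data on each other's pilots, and this enlarges the known DoF region. The enlarged region is optimal for matched users and for the nested channels of Theorem~\ref{thm:matched}. In general, its optimality is equivalent to the estimates $\Kak(n)$. If the reported proof of local smoothing is correct, Theorems~\ref{thm:csir} and~\ref{thm:kakeya} together give the two-user DoF region in every configuration of the model. We have not treated more than two users, or blocks shorter than $N_1^*+N_2^*$ without CSIR.

\appendices
\section{Proof of Theorems~\ref{thm:matched}(ii) and~\ref{thm:kakeya}(a)}\label{app:converse}

If $N_1\ge r_1$ or $m_2=0$, then $m_1\le m_2$ forces the users to be matched. So assume $N=N_1<r_1$ and $m=m_2\ge1$. Take the two channels to be independent, and write $\bar x=\min(x,N)$. Let $u,v,w$ be the profiles of
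\[
K_0=K(\Lc_2),\qquad K_1=K(\Vc_1),\qquad K_2=K(\Hc_2).
\]
Then $K_0\preceq K_1$ and $K_0\preceq K_2$. Lemmas~\ref{lem:count} and~\ref{lem:out} give
\begin{equation}\label{eq:start}
I(X;Y_2|U)\dle H(S_2|U),\qquad I(X;Y_2)\dle\EE\!\int\phi(w),\qquad h(Y_1)\dle\EE\!\int[\phi(\bar v)+N\bar v].
\end{equation}
The last bound uses that $K(\Hc_1)$ has profile at most $\bar v$, and that $\phi(x)+Nx$ increases on $[0,N]$.

Now append the profile $u$ to $U$. This changes $H(S_2|U)$ by $O(\log L)$ and cannot decrease $I(U;Y_1)$. For $j\ge0$ let $t_j=\lambda_{j+1}(K_0)$, so that $u(t)\le j$ exactly when $t\ge t_j$. For $j\ge1$ put
\[
\Sigma_j=\net{K_0+2^{t_j}I},\qquad U_j=(U,\Sigma_1,\dots,\Sigma_j),\qquad\Delta_j=H(\Sigma_j|U_{j-1}),
\]
with $U_0=U$. Thus $\Delta_j$ is the information about $K_0$ added by the levels at which $u=j$, and $\Delta_j=0$ for $j>m$. We bound the terms of both users by means of these quantities. For an integer $\tau\ge0$, we use that $\lambda_i(K+2^\tau I)$ differs from $\max(\lambda_i(K),\tau)$ by at most $1$.

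\subsection{The Bound for User 2}

For $1\le j\le m$, let $\Sigma_j'=\net{K_2+2^{t_j}I}$. By Lemma~\ref{lem:count},
\begin{align*}
H(S_2|U)&\le\sum_{i\le j}\Delta_i+H(\Sigma_j'|\Sigma_j)+H(S_2|\Sigma_j')\\
&\dle\sum_{i\le j}\Delta_i+\EE\int_{t_j}^\infty(w-u)(T-w)+\EE\int_0^{t_j}\phi(w).
\end{align*}
The final bound also holds for $j=0$, where it reads $H(S_2|U)\dle\EE\int\phi(w)$. Let $1=\theta_0\ge\theta_1\ge\dots\ge\theta_{m+1}=0$. Averaging with weights $\theta_j-\theta_{j+1}$ gives
\begin{equation}\label{eq:user2}
H(S_2|U)\dle\sum_j\theta_j\Delta_j+\EE\!\int[\phi(w)-\theta_u\,u(T-w)].
\end{equation}

\subsection{An Auxiliary Receiver}

Let $A=Q_{\Lc_2}X$. Let $Z=\Gamma A+W$, where $\Gamma\in\CC^{N\times m}$ is generic, $W$ is standard Gaussian, and they are independent of each other and of $(U,X,\bH_2)$.

\begin{lemma}\label{lem:share}
For every $i\ge0$, \ $h(Z|U_i)\ge N\EE\int u+\sum_{j>i}(\bar j/j)\Delta_j-O(1)$.
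\end{lemma}
\begin{proof}
The chain rule gives $h(Z|U_i)\ge\sum_{j>i}I(\Sigma_j;Z|U_{j-1})+h(Z|A)$, and Lemma~\ref{lem:gen}(a) bounds the last term. Fix $j\le m$, and put $A'=2^{-t_j/2}A$. Since $U$ determines $t_j$, we can degrade $Z$ to $Z'=\Gamma A'+W'$ with standard Gaussian $W'$. It suffices to show that $I(\Sigma_j;Z'|U_{j-1})\ge(\bar j/j)\Delta_j-O(1)$.

The matrix $A'$ has at most $j$ singular values above $1$, and $2^{-t_j}\Sigma_j$ is within bounded distance of $I+A'^\hh A'$. By Lemmas~\ref{lem:gen}(c) and~\ref{lem:count}, any generic observation of $A'$ with at least $j$ rows determines $\Sigma_j$, given $U$, up to $O(1)$ bits. This settles the case $j\le N$.

Let $j>N$. Some row $z$ of $Z'$ has entropy at most $h(Z'|U_{j-1})/N$ given $U_{j-1}$ and the other rows. Resample the corresponding row of $\Gamma$, conditionally on its other rows, $j-N$ times independently. Append these rows to $\Gamma$. The resulting $j$-row matrix is generic. Let $\tilde Z$ be its output, with fresh noise in the new rows. Each new row has the same joint law as $z$ with $U_{j-1}$ and the other rows of $Z'$. With $D=\EE\log\det(I+A'^\hh A')$, it follows that
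\[
\frac jN\,h(Z'|U_{j-1})\ge h(\tilde Z|U_{j-1})\ge I(\Sigma_j;\tilde Z|U_{j-1})+h(\tilde Z|A')\ge\Delta_j+jD-O(1).
\]
Finally, $h(Z'|U_j)\le ND+O(1)$ by Lemma~\ref{lem:gen}(d). Subtracting gives the claim.
\end{proof}

\subsection{Comparison With User 1}

The next lemma is the only use of the Kakeya estimate. Regard $N\times T$ matrices as row vectors of length $n=NT$. Write $\|z\|_B^2=zB^{-1}z^\hh$, and let $K=I_N\otimes K_1$.

\begin{lemma}\label{lem:compare}
Assume $\Kak(n)$. Let $\xi=(V,X,Z)$ be independent of $(G_1,W_1)$, and let the $n\times n$ matrix $B\succeq I$ be a function of $V$. If $\EE\log(1+\|Z\|_K+\|Z\|_B)=O(1)$, then
\[
h(Y_1|V)\ge h(Z|V)+\EE\log\frac{\det(K+B)}{\det B}-o(L).
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be the least positive integer exceeding $\|Z\|_K$ and $\|Z\|_B$, and put $b=[Z/\gamma]$. Then $\|b\|_K,\|b\|_B\le C$. Since $\EE\log\gamma=O(1)$, we have $h(Z|V)\le H(b|V)+O(1)$. Also
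\[
H([Y_1]\,|\,V)\le I(\bH_1X;Y_1|V)+O(1)=h(Y_1|V)+O(1).
\]
So it suffices to compare $H(b|V)$ with $H([Y_1]\,|\,V)$.

Fix $\epsilon>0$; constants may now depend on $\epsilon$. Fix the value of $V$, and let $P$ be the conditional law of $[Y_1]$. Define
\[
\ell(\xi)=\big\lceil(1+\epsilon)\,\EE[-\log P([Y_1])\,|\,\xi]\big\rceil,\qquad\Ec_\ell=\{y\in\GG^n:P(y)\ge2^{-\ell}\}.
\]
Then $|\Ec_\ell|\le2^\ell$. By Markov's inequality, given $\xi$, the event $[Y_1]\in\Ec_{\ell(\xi)}$ has probability at least $\epsilon/(1+\epsilon)$.

Given $\xi$, the law of $Y_1$ has bounded divergence from $\CN(0,K)$. That law in turn has bounded divergence from $\CN(gb,K)$ for $|g|\le1$. By two uses of the consequence of~\eqref{eq:dv}, there is $\eta=\eta(\epsilon)>0$ such that $\Pr([y+gb]\in\Ec_\ell)\ge2\eta$ for $y\sim\CN(0,K)$ and all $|g|\le1$. Call $y$ {\em good} for $\xi$ if $[y+gb]\in\Ec_\ell$ for a fraction at least $\eta$ of the unit disc. The good points have $\CN(0,K)$-probability at least $\eta$.

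Tile $\CC^n$ by the images of the unit lattice cubes under $B^{1/2}$. For every $y_0$,
\[
\EE\exp(-\|y-y_0\|_B^2)\le\det B/\det(K+B).
\]
Hence each tile has probability at most $C2^{-D}$, where $D(\xi)=\lfloor\log(\det(K+B)/\det B)\rfloor$. The good points therefore meet at least $c2^D$ tiles.

Label $\xi$ by $\omega=(\ell,D,\lceil\log\|K\|\rceil)$. Fix a label, and let $\Omega$ be the set of values of $b$ that occur with it. They have norm at most $q=C2^{\lceil\log\|K\|\rceil/2}$. For a tile $\tau$, let $\Omega_\tau$ consist of those $b\in\Omega$ that have a good point in $\tau$ for some $\xi$ with this label. If $y\in\tau$ and $|g|\le1$, then $[y+gb]$ lies in the $\|\cdot\|_B$-ball $\tau^*$ of radius $C$ about the center of $\tau$. So $\Kak(n)$ gives $|\Omega_\tau|\le Cq^\epsilon|\Ec_\ell\cap\tau^*|$. The balls $\tau^*$ have bounded overlap, and summing over the tiles yields
\[
c2^D|\Omega|\le\sum_\tau|\Omega_\tau|\le Cq^\epsilon2^\ell .
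\]
The label has entropy $O(\log L)$. Averaging over the label and over $V$,
\[
H(b|V)\le(1+\epsilon)H([Y_1]\,|\,V)-\EE D+\epsilon\,\EE\log q+O(\log L).
\]
Both $H([Y_1]\,|\,V)$ and $\EE\log q$ are $O(L)$ with constants independent of $\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

We now prove two bounds for User~1. With $\beta=\EE\int[\phi(\bar v)-N(u-\bar u)]$, they are
\begin{align}
I(U;Y_1)&\le\beta-\sum_{j>N}\frac Nj\Delta_j+o(L),\label{eq:b1}\\
I(U;Y_1)&\le\beta+\EE\!\int\bar u(\bar v-\bar u)-\sum_j\frac{\bar j}j\Delta_j+o(L).\label{eq:b2}
\end{align}

Under the hypothesis of Theorem~\ref{thm:matched}(ii), we have $\Lc_2=\Vc_1$ and $u=v$, so we may take $Z=Y_1$. Both bounds then follow from~\eqref{eq:start} and Lemma~\ref{lem:share} with $i=0$, without the Kakeya estimate.

In general, take $\Gamma$ Gaussian and independent of User~1's channel. Then $\EE\|Z\|_K^2=O(1)$, because $K_0\preceq K_1$.

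For~\eqref{eq:b1}, apply Lemma~\ref{lem:compare} with $V=U_N$ and $B=I_N\otimes32\Sigma_N$. Since $B\succeq I_N\otimes K_0$, its hypothesis holds. Up to $O(1)$, the determinant term is
\[
N\log\frac{\det(K_1+2^{t_N}I)}{\det(K_0+2^{t_N}I)}=N\int_{t_N}^\infty(v-u)+O(1).
\]
We have $u>N$ below level $t_N$ and $u\le N$ above it. Lemma~\ref{lem:share} with $i=N$ now gives
\[
h(Y_1|U)\ge\EE\!\int N(\bar v+u-\bar u)+\sum_{j>N}\frac Nj\Delta_j-o(L).
\]
Subtracting this from~\eqref{eq:start} proves~\eqref{eq:b1}.

For~\eqref{eq:b2}, let $\Pi$ be the $N\times N$ matrix with the ordered eigenvectors of $ZZ^\hh$ and eigenvalues $2^{\lambda_i(K_0)}$, $i\le N$. Its profile is $\bar u$. Lemma~\ref{lem:count} in dimension $N$ gives $H(\net\Pi)\dle\EE\int\bar u(N-\bar u)$. The $i$-th singular value of $Z$ is at most $(\|\Gamma\|+\|W\|)2^{\lambda_i(K_0)/2}$, so $\EE\tr(Z^\hh\Pi^{-1}Z)=O(1)$.

Apply Lemma~\ref{lem:compare} with $V=(U,\net\Pi)$, and with $B$ defined by $\|Z\|_B^2=\tr(Z^\hh(32\net\Pi)^{-1}Z)$. The matrices $K$ and $B$ commute. Up to $O(1)$, the determinant term is
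\[
\sum_{i\le N}\sum_{j\le T}\big(\lambda_j(K_1)-\lambda_i(K_0)\big)^+=\int(N-\bar u)v .
\]
Using $h(Z|V)\ge h(Z|U)-H(\net\Pi)$, Lemma~\ref{lem:share} with $i=0$, and $v\ge\bar v$, we obtain
\[
h(Y_1|U)\ge\EE\!\int[Nu+(N-\bar u)(\bar v-\bar u)]+\sum_j\frac{\bar j}j\Delta_j-o(L).
\]
Subtracting this from~\eqref{eq:start} proves~\eqref{eq:b2}.

\subsection{Combining the Bounds}

In~\eqref{eq:km}, use~\eqref{eq:b1} with weight $\mu_1-\nu$ and~\eqref{eq:b2} with weight $\nu$. Use~\eqref{eq:user2} with weight $\nu$ and $\theta_j=\min(1,\mu_1\bar j/(\nu j))$ for $1\le j\le m$. The total coefficient of $\Delta_j$ is $0$ for $j\le N$, and it is $\nu\theta_j-\mu_1N/j\le0$ for $j>N$. Therefore $T(\mu_1R_1+\mu_2R_2)\le\sup\EE\int\Psi+o(L)$, where
\[
\Psi=\mu_1[\phi(\bar v)-N(u-\bar u)]+\nu\bar u(\bar v-\bar u)+\mu_2\phi(w)-\min(\nu u,\mu_1\bar u)(T-w).
\]

We first show that $\bar v-u\le a_1$ outside a set of levels of expected length $O(1)$. Let $p$ be the profile of $K(\Vc_0)$. If $u=p$, then $v-u\le a_1$. If $u=m$, then $\bar v\le N\le m_1+a_1\le u+a_1$. So it suffices to show that
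\begin{equation}\label{eq:except}
\EE\!\int[\min(p,m)-u]=\sum_{i\le m}\EE\big[\lambda_i(K(\Vc_0))-\lambda_i(K_0)\big]=O(1).
\end{equation}
This is trivial if $N_2\ge r_2$, since then $\Lc_2=\Vc_0$. Otherwise $N_2=m+a_2$. Choose $Q_{\Vc_2}$ to begin with $Q_{\Vc_0}$, and write $Q_{\Lc_2}=\Theta Q_{\Vc_0}$. Let $E$ hold the $m$ leading left singular vectors of $Q_{\Vc_0}X$. For a unit row vector $x$, we have $[\,x\Theta\ \ 0\,]=yG_2$ for some $y$ with $\|y\|\ge1/\|G_2\|$. Hence
\[
\|x\Theta E\|=\|yG_2\diag(E,I)\|\ge\varsigma,\qquad\varsigma=\sigma_{\min}(G_2\diag(E,I))/\|G_2\|.
\]
Each of the $m$ leading singular values of $Q_{\Lc_2}X$ is thus at least $\varsigma$ times the corresponding one of $Q_{\Vc_0}X$. Since $E$ is independent of $G_2$, Lemma~\ref{lem:gen}(b) gives~\eqref{eq:except}.

At all other levels we claim that $\Psi\le T\sigma$. We always have $u\le r_0$, $0\le w-u\le a_2$ and $w\le N_2^*$. There are three cases.
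\begin{itemize}
\item If $u\le N$, then $\Psi$ is the left side of~\eqref{eq:level} with $\bar v$ in place of $v$.
\item If $u>N$ and $\nu u\ge\mu_1N$, then $\Psi=\mu_1N(w-u)+\mu_2\phi(w)$. This is the weighted sum at $T\Pc_2(u,0,w-u)$.
\item If $u>N$ and $\nu u<\mu_1N$, then $\nu=\mu_2$ and $\Psi=\mu_1N(T-u)+\mu_2(w-u)(T-w)$. This is at most the weighted sum at $T\Pc_1(N,0,w-u)=(\phi(N),\,(w-u)(T-N-w+u))$.
\end{itemize}
The function $\Psi$ is bounded, and it vanishes for $t\ge1+\log(1+\|X\|^2)$. Hence $\mu_1R_1+\mu_2R_2\le\sigma L+o(L)$ for all $\mu_1,\mu_2>0$. Together with Theorem~\ref{thm:ach}, this completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:kakeya}(b)}\label{app:necessity}

Let $\bH_1=[\,g_1\ \ g_0\,]$ and $\bH_2=[\,0\ \ g_2\,]$, with i.i.d.\ $\CN(0,1)$ coefficients. The stated form of $\Dc^*$ follows from~\eqref{eq:P1}, since $s_0,s_1\le1$ and $s_2=0$.

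If $\Kak(n)$ fails, there are $\eta,\epsilon>0$ and examples $(\Omega,\Ec,a)$ with $|\Ec|\le q^{-\epsilon}|\Omega|$ for arbitrarily large integers $q$. Fix an integer $k>16\pi/(\eta\epsilon)$, and let $T=kn+2$. User~2's symbol $b=(b_1,\dots,b_k)$ is uniform on $\Omega^k$. Write $a(b)=(a(b_1),\dots,a(b_k))$. User~1's symbol $e$ is independent of $b$ and uniform on $\GG^{kn}/q\GG^{kn}$. Send
\[
X=\begin{bmatrix}q&0&x\\0&q&b\end{bmatrix},\qquad x=(a(b)+e)\bmod q,
\]
where real and imaginary parts are reduced to $[0,q)$. The power constraint is met with $\rho=Cq^2$. Split each output as $(y_1,y_2,y_3)$ and its noise as $(w_1,w_2,w_3)$, according to the three column groups.

User~2 computes $qy_3/y_2=b+(qw_3-w_2b)/y_2$. The error $f$ satisfies $\EE\log(1+\|f\|)=O(1)$. Hence
\[
I(b;Y_2)\ge k\log|\Omega|-O(1).
\]

User~1 computes $g=y_2/y_1$ and
\[
qy_3/y_1=x+gb+(qw_3-w_1x-w_2b)/y_1,
\]
whose last term satisfies the same logarithmic bound. Thus $[qy_3/y_1]$ equals $e+[a(b)+gb]$ modulo $q$, up to a lattice vector of entropy $O(1)$. It follows that
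\[
H(e|Y_1)\le k\,H([a(b_1)+gb_1]\,|\,g)+O(1).
\]
The ratio $g$ is independent of the data. Its density $\pi^{-1}(1+|g|^2)^{-2}$ is at least $1/(4\pi)$ on the unit disc. So $[a(b_1)+gb_1]\in\Ec$ with probability at least $\eta/(4\pi)$. Given $g$, this vector takes at most $|\Omega|$ values in any case. Conditioning on whether it lies in $\Ec$ gives
\[
H([a(b_1)+gb_1]\,|\,g)\le\log|\Omega|-\frac{\eta\epsilon}{4\pi}\log q+1 .
\]
Independent codebooks achieve $TR_1=I(e;Y_1)$ and $TR_2=I(b;Y_2)$. Since $H(e)=2kn\log q$,
\[
T(R_1+R_2)\ge k\Big(2n+\frac{\eta\epsilon}{4\pi}\Big)\log q-O(1).
\]
As $\log\rho=2\log q+O(1)$, along this sequence
\[
\liminf\frac{R_1+R_2}{\log\rho}\ge\frac{kn+k\eta\epsilon/(8\pi)}{kn+2}>1 .
\]
This completes the proof. \hfill$\square$

\end{document}
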